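\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\CD}[1]{\mathsf{CD}_{#1}}
\newcommand{\grp}[1]{\mathsf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\wr}{\,\mathsf{wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Orbits on a Cartesian decomposition]{Counting the orbits of an innately
transitive group on a Cartesian decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baddeley, Praeger and Schneider showed that a finite permutation group with a
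transitive minimal normal subgroup has at most two orbits on the coordinates of
any wreath product in product action that contains it. We give a short proof
that quotes no classification of factorisations. A third orbit would yield a
proper subgroup of a simple group $T$ that involves every prime dividing $|T|$
and whose index, cubed, divides $|T|$. Such subgroups almost never exist. We
also give a short proof of their description of arbitrary intransitive Cartesian
decompositions, including the bound of three orbits, and we correct one clause
of that description.
\end{abstract}

\maketitle

\section{Introduction}

A finite permutation group is \emph{innately transitive} if one of its minimal
normal subgroups is transitive, and such a subgroup is a \emph{plinth}. Building
on work of Kov\'acs~\cite{kov}, Baddeley, Praeger and Schneider studied the
inclusions of these groups in wreath products in product action. They treated
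simple plinths in~\cite{bps04}, groups that are transitive on the coordinates
in~\cite{bps06}, and the intransitive case in~\cite{bps08}. The
monograph~\cite{book} gives an account of the theory. Our aim is a simpler proof
of the main result of~\cite{bps08}.

\begin{theorem}\label{two}
Let $\Delta$ be a finite set with at least two elements, let $\ell\geq2$, and
let $\grp{Sym}\,\Delta\wr\grp S_\ell$ act on $\Delta^\ell$ in product action.
Every innately transitive subgroup of this group has at most two orbits on the
$\ell$ coordinates.
\end{theorem}

The proof in~\cite{bps08} rests on the classification of full factorisations and
strong multiple factorisations of simple groups~\cite{bp98}, on its extension to
characteristically simple groups~\cite{ps02}, and on a study of factorisations
with diagonal factors. We replace all of this by looking at the \emph{shortest}
orbit. Suppose that there are three orbits, that the shortest has length
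$\ell_1$, and that the plinth is $T^k$ with $T$ simple. Then $|\Delta|^{3\ell_1}$
divides $|T|^k$. This one relation excludes diagonal subgroups and removes $k$
from the problem: it produces a proper subgroup $A$ of $T$ such that $|T:A|^3$
divides $|T|$. As was observed in~\cite{bps08}, every prime divisor of $|T|$
also divides $|A|$. The subgroups with the latter property were listed by
Liebeck, Praeger and Saxl~\cite{lps00}, and a comparison of orders leaves only
the alternating groups, $\grp M_{12}$ and $\grp M_{24}$. Each of these is
dismissed in a few lines.

Theorem~\ref{two} is obtained in~\cite{bps08} as part of a structure theorem for
Cartesian decompositions whose partitions may have different sizes. We prove
that theorem too, as Theorem~\ref{main}. Here the simplification is to split
every subgroup of the Cartesian system into conditions on single factors of
$T^k$ and on single diagonals. One count of indices then determines all possible
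configurations, and no theory of factorisations of $T^k$ is needed.

Section~\ref{sec:sys} collects elementary facts, with proofs, and
Section~\ref{sec:intr} states Theorem~\ref{main}. Theorem~\ref{two} is proved in
Section~\ref{sec:hom}. The remaining three sections prove Theorem~\ref{main}.
From Section~\ref{sec:hom} they use only Lemma~\ref{arith}.

Both theorems still depend on the classification of the finite simple groups.
For Theorem~\ref{two} it enters only through Theorem~\ref{lps}, a statement
about the order of a single subgroup. For Theorem~\ref{main}, whose statement
includes a list of factorisations of simple groups, it enters through
Theorem~\ref{inputs}. No result of~\cite{bps08} is assumed, and references to
that paper follow the numbering of its arXiv version.

All groups are finite and act on the right. We write $\pi(X)$ for the set of
prime divisors of $|X|$, and $n_r$ for the largest power of a prime $r$ dividing
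$n$. We use Zsigmondy's theorem: if $b,d\geq2$, then $b$ has multiplicative
order $d$ modulo some prime, unless $(b,d)=(2,6)$, or $d=2$ and $b+1$ is a power
of~$2$.

\section{Cartesian systems and independent subgroups}\label{sec:sys}

The facts in this section are known; see \cite[Sections~2--3]{bps04} and
\cite[Lemma~4.2]{bps06}. We include their short proofs.

Call an indexed family $(H_i)$ of subgroups of a group $X$ \emph{independent} if
$\bigcap_iH_ix_i\neq\emptyset$ for every choice of elements $x_i\in X$.
Equivalently, $X$ is transitive on the product of the coset spaces, that is,
$|X:\bigcap_iH_i|=\prod_i|X:H_i|$.

\begin{lemma}\label{ind}
\begin{enumerate}
\item[(a)] Independence is inherited by subfamilies, by families of overgroups,
and by images under an epimorphism.
\item[(b)] A family that is split into parts is independent if and only if each
part is independent and the intersections of the parts form an independent
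family.
\item[(c)] Two subgroups $H_1,H_2$ are independent if and only if $X=H_1H_2$.
Two independent proper subgroups are never conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) and the first claim of~(c) are immediate from the definition. If the
parts in~(b) are indexed by the sets $I_\nu$, then
\[
\Bigl|X:\bigcap_iH_i\Bigr|\leq\prod_\nu\Bigl|X:\bigcap_{i\in I_\nu}H_i\Bigr|
\leq\prod_i|X:H_i|,
\]
and (b) follows by considering when equality holds. Finally, if
$H_2=x^{-1}H_1x$ meets $H_1x$, then $x\in H_1$, and so $H_1H_2=H_1$.
\end{proof}

A \emph{Cartesian decomposition} of a set $\Omega$ is a set
$\E=\{\Gamma_1,\ldots,\Gamma_\ell\}$ of partitions, each with at least two
parts, such that any choice of one part from each $\Gamma_j$ has exactly one
common point. We identify $\Omega$ with $\Gamma_1\times\cdots\times\Gamma_\ell$.
We call $\E$ \emph{homogeneous} if all the $\Gamma_j$ have the same size. The
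coordinates of $\Delta^\ell$ give a homogeneous Cartesian decomposition, whose
members the wreath product permutes as it permutes the coordinates.

Let $G$ be innately transitive on $\Omega$ with plinth $M$, and suppose that $G$
permutes the members of $\E$. Fix $\omega\in\Omega$, so that $G=MG_\omega$. Let
$L_j$ be the stabiliser in $M$ of the part of $\Gamma_j$ containing $\omega$.
The family $(L_j)$ is the \emph{Cartesian system} of $\E$.

\begin{lemma}\label{system}
The plinth fixes each $\Gamma_j$. The family $(L_j)$ is independent,
$|M:L_j|=|\Gamma_j|$, and $G_\omega$ permutes the $L_j$ by conjugation as it
permutes the $\Gamma_j$.
\end{lemma}
\begin{proof}
Suppose that $M$ acts non-trivially on a $G$-orbit in $\E$ of length $n$. By
minimality it acts faithfully there, so $|M|$ divides $n!$. The partitions in
this orbit have a common size. If a prime $p$ divides that size, then $p^n$
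divides $|\Omega|$, and hence $|M|$. But $p^n$ does not divide $n!$. Thus $M$
acts on each $\Gamma_j$, and the rest follows from its transitivity on
$\prod_j\Gamma_j$.
\end{proof}

Now let $M=T_1\times\cdots\times T_k$, where each $T_a$ is isomorphic to a
non-abelian simple group $T$. Write $\sigma_a$ and $\sigma_S$ for the
projections onto $T_a$ and $\prod_{a\in S}T_a$. A \emph{full strip} with
\emph{support} $S$ is a subgroup $D$ of $\prod_{a\in S}T_a$ that is mapped
isomorphically onto $T_a$ by $\sigma_a$, for each $a\in S$. It is
\emph{non-trivial} if $|S|\geq2$. A subgroup $L$ of $M$ \emph{involves} $D$ if
$L=D\times\sigma_{S'}(L)$, where $S'$ is the complement of $S$. The next lemma
is a form of Scott's Lemma~\cite{scott}.

\begin{lemma}\label{strip}
If $L\leq M$ and $\sigma_a(L)=T_a$, then $L$ involves exactly one full strip
whose support contains $a$. In particular, if $\sigma_a(L)=T_a$ for all $a$,
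then $L$ is a direct product of full strips with disjoint supports.
\end{lemma}
\begin{proof}
Put $N_b=L\cap\ker\sigma_b$ and $S=\{b\mid N_b=N_a\}$. If $b\notin S$, then
$N_b\not\leq N_a$, because $|L:N_b|\leq|T|=|L:N_a|$. Hence $\sigma_a(N_b)=T_a$.
If two normal subgroups of $L$ project onto $T_a$, then so does their
commutator, and therefore their intersection. So
$D=L\cap\bigcap_{b\notin S}N_b$ projects onto $T_a$. Since $D\cap N_a=1$, we get
$L=D\times N_a$, and $D$ is a full strip with support $S$ involved in $L$.
Conversely, an involved full strip whose support contains $a$ has support $S$
and equals $\sigma_S(L)$.
\end{proof}

Suppose that the plinth has this form. Then $G_\omega$ is transitive on the
$T_a$. Let $\F_a(\E)$ be the family of those $\sigma_a(L_j)$ that are proper in
$T_a$, and let $f(\E)$ be the number of its members. Let $e(\E)$ be the number
of $j$ such that $L_j$ involves a non-trivial full strip whose support
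contains~$a$. Neither number depends on $a$. When $G$ is transitive on $\E$, the
classes introduced in~\cite{bps06} are the following.
\[
\begin{array}{ll@{\qquad}ll}
\CD{\rm S}: & f=0; & \CD{2\sim}: & f=2,\text{ with $G_\omega$-conjugate members of }\F_a;\\
\CD{1}: & f=1,\ e=0; & \CD{2\not\sim}: & f=2,\text{ otherwise};\\
\CD{\rm 1S}: & f=1,\ e>0; & \CD{3}: & f=3.
\end{array}
\]

Three kinds of factorisation appear in Theorem~\ref{main}. A factorisation
$M=K_1K_2$ is \emph{full} if every $\sigma_a(K_i)$ is proper in $T_a$ and
satisfies $\pi(\sigma_a(K_i))=\pi(T)$. It is a \emph{full strip factorisation}
if $K_1$ is a direct product of non-trivial full strips with disjoint supports,
while the $\sigma_a(K_2)$ are proper and isomorphic to one another. Three
subgroups form a \emph{strong multiple factorisation} of $M$ if they are
independent and all their projections are proper. By Lemma~\ref{ind},
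independence of $A,B,C$ is the usual condition
$A(B\cap C)=B(A\cap C)=C(A\cap B)=M$.

\section{Intransitive decompositions}\label{sec:intr}

From now on $G$, $M$, $\E$ and the $L_j$ are as in Lemma~\ref{system}, and $G$
has $s\geq2$ orbits $\Xi_1,\ldots,\Xi_s$ on $\E$. Set
\[
\ell_i=|\Xi_i|,\qquad K_i=\bigcap_{\Gamma_j\in\Xi_i}L_j,\qquad
\Omega_i=\prod_{\Gamma_j\in\Xi_i}\Gamma_j.
\]
We regard $\Omega_i$ as the partition of $\Omega$ into the fibres of the
projection $\Omega\to\Omega_i$. Let $\bar\Xi_i$ be the Cartesian decomposition
of $\Omega_i$ given by its $\ell_i$ coordinates. Proposition~\ref{general} below
shows that $M$ is non-abelian and is a plinth of the group induced by $G$ on
$\Omega_i$. The class of $\bar\Xi_i$ is taken with respect to that group.

\begin{theorem}\label{main}
We have $s\leq3$. The partitions $\Omega_1,\ldots,\Omega_s$ are $G$-invariant
and form a Cartesian decomposition of $\Omega$ with Cartesian system $(K_i)$.
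Each $\Omega_i$ is a faithful $M$-set, and $G$ acts transitively on $\bar\Xi_i$.
Moreover, for any numbering of the orbits, the following hold.
\begin{enumerate}
\item[(i)] If $\bar\Xi_1\in\CD{\rm S}$, then $s=2$, $\bar\Xi_2\in\CD1$, and
$M=K_1K_2$ is a full strip factorisation.
\item[(ii)] If $\bar\Xi_1\in\CD{2\not\sim}$, then $s=2$, $\bar\Xi_2\in\CD1$, and
each $\F_a(\E)$ is a strong multiple factorisation of $T_a$. Any maximal
overgroups of its three members are as in Table~$\ref{tab:triples}$.
\item[(iii)] No $\bar\Xi_i$ lies in $\CD{\rm 1S}$, $\CD{2\sim}$ or $\CD3$.
\item[(iv)] If $\E$ is homogeneous, then $s=2$, both $\bar\Xi_i$ lie in $\CD1$,
and $M=K_1K_2$ is a full factorisation.
\item[(v)] If $s=3$, then all $\bar\Xi_i$ lie in $\CD1$, and $K_1,K_2,K_3$ form
a strong multiple factorisation of $M$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~3.1]{bps08}, with one correction. There the strong
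multiple factorisation in~(ii) is said to occur in a list that also covers
non-maximal subgroups. Example~\ref{g2} shows that this is false for the list as
printed, so we quote the list for maximal overgroups only.

\begin{proposition}\label{general}
The assertions of Theorem~$\ref{main}$ that precede~{\rm(i)}, other than
$s\leq3$, hold. The family $(K_i)$ is independent, and $G_\omega$ normalises
each $K_i$. Further, $M=T_1\times\cdots\times T_k$ is non-abelian, and no $K_i$
contains any $T_a$.
\end{proposition}
\begin{proof}
We have $\Omega=\Omega_1\times\cdots\times\Omega_s$, and $\Omega_i$ is
$G$-invariant because $\Xi_i$ is. The part of $\Omega_i$ containing $\omega$ has
stabiliser $K_i$ in $M$, so Lemma~\ref{system} applies to $(K_i)$. The actions
of $G$ on $\Xi_i$ and $\bar\Xi_i$ are equivalent. The kernel of $M$ on
$\Omega_i$ is normal in $G$ and proper in $M$, so it is trivial. Thus $K_i$
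contains no non-trivial normal subgroup of $M$. As $M=K_1K_2$ and $K_2\neq M$,
we have $K_1\neq1$, and so $M$ is non-abelian.
\end{proof}

\section{Homogeneous decompositions and the proof of
Theorem~\ref{two}}\label{sec:hom}

In this section $|\Gamma_j|=m$ for all $j$, so that $|M:K_i|=m^{\ell_i}$. We
identify $T$ with $T_1$ and put $A_i=\sigma_1(K_i)$. Since $G_\omega$ normalises
$K_i$ and is transitive on the $T_a$, every $\sigma_a(K_i)$ is isomorphic to
$A_i$. The argument for $\pi(A_i)=\pi(T)$ below is taken from the proof of
\cite[Theorem~8.1]{bps08}.

\begin{lemma}\label{arith}
For each $i$, the number $|T:A_i|^k$ divides $m^{\ell_i}$, and
$\pi(A_i)=\pi(T)$. If $m^{2\ell_i}<|M|$, then $A_i\neq T$.
\end{lemma}
\begin{proof}
The order of $K_i$ divides $|A_i|^k$, which gives the first claim. For
$i'\neq i$ we have $M=K_iK_{i'}$, so $m^{\ell_{i'}}$ divides $|K_i|$. Since
$|M|=m^{\ell_i}|K_i|$, it follows that $\pi(T)=\pi(K_i)=\pi(A_i)$. If $A_i=T$,
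then by Lemma~\ref{strip} and Proposition~\ref{general} the group $K_i$ is a
direct product of at most $k/2$ full strips. Hence $m^{2\ell_i}\geq|M|$.
\end{proof}

We quote the following from \cite[Corollary~5 and Table~10.7]{lps00}. The
version for maximal subgroups is stated in \cite[Theorem~2.2]{bc}. We have added
the indices, and the order $|T|_r$ of one Sylow subgroup.

\begin{theorem}[Liebeck, Praeger and Saxl]\label{lps}
Let $H$ be a maximal subgroup of a non-abelian simple group $T$ with
$\pi(H)=\pi(T)$. Then either $T=\grp A_n$ and $H$ is intransitive, or $(T,H)$ is
isomorphic to a pair in Table~$\ref{tab:lps}$.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{|l|l|l|l|}
\hline
 &T&H&|T:H|\\ \hline
1&\grp{Sp}_{2n}(q),\ q\text{ even}&\grp O^-_{2n}(q)&q^n(q^n-1)/2\\
2&\Omega_{2n+1}(q),\ q\text{ odd}&\Omega^-_{2n}(q).2&q^n(q^n-1)/2\\
3&\grp P\Omega^+_{2n}(q)&\Omega_{2n-1}(q)&q^{n-1}(q^n-1)/(2,q-1)\\
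4&\grp{PSp}_4(q),\ q\geq3&\grp{PSp}_2(q^2).2&q^2(q^2-1)/2\\
5&\grp M_{12}&\grp M_{11}&12\\
6&\grp M_{24}&\grp M_{23}&24\\ \hline
\end{array}
\]
\[
\begin{array}{|l|l|l|l||l|l|l|l|}
\hline
T&H&|T:H|&|T|_r&T&H&|T:H|&|T|_r\\ \hline
\grp A_6&\grp A_5&2\cdot3&3^2&
 \grp M_{11}&\grp L_2(11)&2^23&3^2\\
\grp L_6(2)&2^5{:}\grp L_5(2)&3^27&3^4&
 \grp M_{12}&\grp L_2(11)&2^43^2&3^3\\
\grp U_3(3)&\grp L_2(7)&2^23^2&3^3&
 \grp U_3(5)&\grp A_7&2\cdot5^2&5^3\\
\grp U_4(2)&2^4{:}\grp A_5&3^3&3^4&
 \grp{PSp}_4(7)&\grp A_7&2^55\cdot7^3&5^2\\
\grp U_4(3)&\grp L_3(4)&2\cdot3^4&3^6&
 \Omega_8^+(2)&2^6{:}\grp A_8&3^35&5^2\\
\grp U_4(3)&\grp A_7&2^43^4&3^6&
 \Omega_8^+(2)&\grp A_9&2^63\cdot5&5^2\\
\grp U_5(2)&\grp L_2(11)&2^83^4&3^5&
 \grp{HS}&\grp M_{22}&2^25^2&5^3\\
\grp U_6(2)&\grp M_{22}&2^83^4&3^6&
 \grp{McL}&\grp M_{22}&3^45^2&5^3\\
\grp{Sp}_6(2)&\grp S_8&2^23^2&3^4&
 \grp{Co}_2&\grp M_{23}&2^{11}3^45^2&5^3\\
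\grp G_2(3)&\grp L_2(13)&2^43^5&3^6&
 \grp{Co}_3&\grp M_{23}&2^33^55^2&5^3\\
{}^2\grp F_4(2)'&\grp L_2(25)&2^83^2&3^3&&&&\\ \hline
\end{array}
\]
\caption{Maximal subgroups with $\pi(H)=\pi(T)$. In lines 1--3, $n\geq4$ is
even. The pair $(\grp U_4(2),\grp S_6)$ is line~4 with $q=3$.}\label{tab:lps}
\end{table}

Tracey~\cite{tracey} inspects the same list in a similar way, for a different
purpose.

\begin{lemma}\label{cube}
Let $T$ and $H$ be as in Theorem~$\ref{lps}$, and suppose that $|T:H|^3$ divides
$|T|$. Then $T=\grp A_n$ with $n\neq6$, or $(T,H)$ is
$(\grp M_{12},\grp M_{11})$ or $(\grp M_{24},\grp M_{23})$.
\end{lemma}
\begin{proof}
In each other case we find a prime $r$ with $|T:H|_r^3>|T|_r$. The lower half of
Table~\ref{tab:lps} displays such a prime; its first entry covers both classes
of subgroups $\grp A_5$ in $\grp A_6$. In line~4, let $r$ divide $q$. Then
$|T:H|_r^3\geq q^6/8>q^4=|T|_r$.

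In lines 1--3, Zsigmondy's theorem gives a prime $r$ modulo which $q^2$ has
order $n/2$. This prime is odd. Up to powers of $2$ and $q$, the order of $T$ is
\[
\prod_{i=1}^n(q^{2i}-1)\qquad\text{or}\qquad(q^n-1)\prod_{i=1}^{n-1}(q^{2i}-1).
\]
Now $r$ divides $q^{2i}-1$ only when $n/2$ divides $i$, and $r$ does not divide
$q^n+1$. Hence $|T|_r=(q^n-1)_r^2=|T:H|_r^2$.
\end{proof}

\begin{proof}[The proof of Theorem~$\ref{two}$]
Suppose that $s\geq3$, and number the orbits so that
$\ell_1\leq\ell_2\leq\ell_3$. Since $M$ is transitive on $\Omega$,
\begin{equation}\label{div}
m^{\ell_1+\ell_2+\ell_3}\quad\text{divides}\quad|T|^k.
\end{equation}
Thus $m^{2\ell_i}<|M|$ for $i=1,2$, and by Lemma~\ref{arith} the subgroup $A_i$
lies in a maximal subgroup $H_i$ of $T$ with $\pi(H_i)=\pi(T)$. By
Lemma~\ref{ind}, $T=H_2H_1$, and $H_1$, $H_2$ are not conjugate. Also
$|T:H_1|^{3k}$ divides $m^{3\ell_1}$, which divides $|T|^k$. So $|T:H_1|^3$
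divides $|T|$, and Lemma~\ref{cube} leaves three cases.

Suppose that $T=\grp A_n$ with $n\neq6$. By Theorem~\ref{lps}, each $H_i$
stabilises a non-empty proper subset $U_i$ of $\{1,\ldots,n\}$. As $T=H_2H_1$,
the number $|U_1\cap U_2t|$ is the same for all $t\in T$. This is false, since
$U_2t$ runs through all subsets of size $|U_2|$.

Suppose that $T=\grp M_{24}$. By Theorem~\ref{lps}, both $H_i$ are isomorphic to
$\grp M_{23}$. But $\grp M_{24}$ has only one class of such
subgroups~\cite{atlas}.

Suppose finally that $(T,H_1)=(\grp M_{12},\grp M_{11})$. Then $3^k$ divides
$m^{\ell_1}$, while $|T|_3=3^3$. So \eqref{div} forces $\ell_1=\ell_2=\ell_3$,
and the argument given for $A_1$ applies to $A_2$ and $A_3$. We obtain three
independent, and hence pairwise non-conjugate, subgroups $\grp M_{11}$. But
$\grp M_{12}$ has only two classes of such subgroups~\cite{atlas}.
\end{proof}

\section{Factorisations of simple groups}\label{sec:fact}

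Theorem~\ref{main} needs the following published facts, all of which concern a
single simple group. Part~(a) is the case of maximal subgroups in
\cite[Table~V]{bp98}. Part~(b) is read off from \cite[Table~I]{bp98} in
\cite[Lemma~5.2(i)]{bps04}. Part~(c) is \cite[Theorem~1.48]{gor}.

\begin{theorem}\label{inputs}
Let $T$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] An independent family of at least three maximal subgroups of $T$ has
exactly three members, and is as in Table~$\ref{tab:triples}$.
\item[(b)] If $T=AB$ with $A,B$ proper and $|A|=|B|$, then $(T,A)$ is
$(\grp A_6,\grp A_5)$, $(\grp M_{12},\grp M_{11})$,
$(\grp P\Omega_8^+(q),\Omega_7(q))$, or $(\grp{Sp}_4(q),\grp{Sp}_2(q^2).2)$,
with $q\geq4$ even in the last case.
\item[(c)] Every automorphism of $T$ fixes a non-identity element.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|l|}
\hline
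T&H_1&H_2&H_3\\ \hline
\grp{Sp}_{4c}(2),\ c\geq2&\grp{Sp}_{2c}(4).2&\grp O^-_{4c}(2)&\grp O^+_{4c}(2)\\
\grp P\Omega_8^+(3)&\Omega_7(3)&3^6{:}\grp L_4(3)&\Omega_8^+(2)\\
\grp{Sp}_6(2)&\grp G_2(2)&\grp O^+_6(2)&\grp O^-_6(2)\\ \hline
\end{array}
\]
\caption{Independent triples of maximal subgroups}\label{tab:triples}
\end{table}

\begin{corollary}\label{triples}
An independent family of at least three proper subgroups of $T$ has exactly
three members. No two of them are conjugate under $\Aut T$, and one of them has
order prime to some element of $\pi(T)$.
\end{corollary}
\begin{proof}
Pass to maximal overgroups, choosing $\Aut T$-conjugate overgroups for
$\Aut T$-conjugate members. In each line of Table~\ref{tab:triples} the three
orders are distinct. Further, $|H_3|$ is not divisible by, respectively, a prime
modulo which $2$ has order $4c$, the prime $13$, and the prime $7$.
\end{proof}

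The next example explains the wording of Theorem~\ref{main}(ii). It is not used
in any proof. A related factorisation appears in \cite[Table~10.9]{glwx}.

\begin{example}\label{g2}
Let $\beta$ be a non-degenerate alternating form on $\mathbb F_4^6$, and let
$T=\grp{Sp}_{12}(2)$ be the isometry group of $\Tr\beta$, where
$\Tr:\mathbb F_4\to\mathbb F_2$ is the trace. Put
$H=\grp G_2(4).2\leq\grp{Sp}_6(4).2\leq T$. The map $Q\mapsto\Tr Q$ is a
type-preserving bijection between the quadratic forms polarising to $\beta$ and
those polarising to $\Tr\beta$. The group $\grp G_2(4)$ is transitive on the
forms $Q$ of minus type. The stabiliser of $Q$ contains $\grp{SU}_3(4)$ in its
natural action~\cite{lps90}, and so is transitive on $\{v\mid Q(v)=c\}$ for each
$c\neq0$.

The forms of plus type polarising to $\Tr\beta$ are the
$\Tr Q+\Tr\beta(\,\cdot\,,v)$ with $Q(v)\in\mathbb F_4\setminus\mathbb F_2$. The
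stabiliser of $\Tr Q$ in $H$ contains an element that is not
$\mathbb F_4$-linear, and this element swaps the two possible values of $Q(v)$.
So $H$ is transitive on the pairs consisting of a minus form and a plus form.
Writing $O^\pm=\grp O^\pm_{12}(2)$, we conclude that $H,O^-,O^+$ are
independent. This triple is missing from \cite[Table~3]{bps08}.

Let $T\wr\grp S_2$ act on the cosets of $(H\cap O^-\cap O^+)\wr\grp S_2$. The
subgroups $O^-\times O^+$, $O^+\times O^-$ and $H\times H$ form the Cartesian
system of an invariant decomposition as in Theorem~\ref{main}(ii), and $\F_1$
consists of $O^-$, $O^+$ and $H$.
\end{example}

\section{Counting strips and projections}\label{sec:count}

Put $e_i=e(\bar\Xi_i)$ and $f_i=f(\bar\Xi_i)$. Then $e=e(\E)=\sum_ie_i$ and
$f=f(\E)=\sum_if_i$. Since $K_i$ contains no $T_a$, Lemma~\ref{strip} gives
\begin{equation}\label{pos}
e_i+f_i\geq1\quad\text{for each }i.
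\end{equation}

\begin{proposition}\label{config}
After renumbering the orbits, one of the following holds.
\begin{enumerate}
\item[(A)] $s=2$, $(e_1,f_1)=(1,0)$, $(e_2,f_2)=(0,1)$, and every non-trivial
full strip involved in some $L_j$ has support of size~$2$.
\item[(B)] $e=0$, and $(f_1,\ldots,f_s)$ is $(1,1)$, $(2,1)$ or $(1,1,1)$.
\end{enumerate}
\end{proposition}

The inequality $e\leq1$ in the proof below is the disjointness of strips
in~\cite[Theorem~5.1]{bps06}. The use of a fixed point on a cycle of strips goes
back to \cite[Lemma~2.2]{bp03}; see also~\cite{ps18}. The last paragraph of the
proof extends \cite[Lemma~4.3]{bps06}.

\begin{proof}
Attach to each $L_j$ the following proper subgroups of $M$:
\begin{itemize}
\item $\{x\mid\sigma_a(x)\in\sigma_a(L_j)\}$, for each $a$ with
$\sigma_a(L_j)\neq T_a$;
\item $\{x\mid\sigma_S(x)\in D\}$, for each non-trivial full strip $D$ involved
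in $L_j$, where $S$ is the support of $D$. This subgroup has index
$|T|^{|S|-1}$.
\end{itemize}
For fixed $j$ these subgroups contain $L_j$. They impose conditions on disjoint
sets of coordinates, so they are independent. By Lemma~\ref{ind}(a) and~(b), the
family $\C$ of all these subgroups, for all $j$, is independent.

Suppose that $e\geq2$. The sizes of the supports of the strips in $\C$ sum to
$ek$, and $|S|-1\geq|S|/2$. Hence
\[
|T|^k\geq\Bigl|M:\bigcap\C\Bigr|=\prod_{C\in\C}|M:C|\geq|T|^{ek/2}.
\]
Equality must hold throughout. So $e=2$, all supports have size $2$, there are
no subgroups of the first kind, and $\bigcap\C=1$. The supports are now the
edges of a $2$-regular multigraph on $\{1,\ldots,k\}$, and each edge carries an
isomorphism between two of the $T_a$. Choose a component, which is a cycle.
Composing the isomorphisms round it gives an automorphism of some $T_a$, which
fixes an element $t\neq1$ by Theorem~\ref{inputs}(c). Transport $t$ round the
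cycle, and put $1$ in all other coordinates. The result is a non-identity
element of $\bigcap\C$, a contradiction.

Suppose that $e=0$. The family $\F_a(\E)$ is independent in $T_a$ by
Lemma~\ref{ind}(a), so $f\leq3$ by Corollary~\ref{triples}. With~\eqref{pos}
this gives~(B).

Suppose that $e=1$. Then $f\geq1$ by~\eqref{pos}. Take any non-trivial full
strip $D$ involved in some $L_j$, with support $S$. Use $D$ to identify the
$T_a$, for $a\in S$, with one group $T$. The families $\F_a(\E)$ with $a\in S$
then combine into a family $\F$ of $f|S|$ proper subgroups of $T$. Choose a
coset of each member of $\F$. By the independence of $\C$, there is an $x\in M$
with $\sigma_S(x)\in D$ such that, for each $a\in S$, the coordinate
$\sigma_a(x)$ lies in all the cosets chosen for $\F_a(\E)$. These coordinates
are equal, so $\F$ is independent. For distinct $a,b\in S$, some element of
$G_\omega$ carries $\F_a(\E)$ to $\F_b(\E)$. So two members of $\F$ are
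conjugate under $\Aut T$, and Corollary~\ref{triples} gives $f|S|\leq2$. Thus
$f=1$ and $|S|=2$, and (A) follows from~\eqref{pos}.
\end{proof}

\section{The proof of Theorem~\ref{main}}

Propositions~\ref{general} and~\ref{config} give the opening assertions. Note
that $\sigma_a(K_i)\neq T_a$ whenever $f_i\geq1$.

(i) An orbit with $f_i=0$ occurs only as the first orbit in case~(A). There each
$L_j$ with $\Gamma_j\in\Xi_1$ is a direct product of full strips, by
Lemma~\ref{strip}. As $e_1=1$, the supports of the non-trivial ones partition
$\{1,\ldots,k\}$, and $K_1$ is the direct product of these $k/2$ strips. The
projections of $K_2$ are proper and conjugate under $G_\omega$, and
$\bar\Xi_2\in\CD1$.

(ii) and (iii) In every case $f_i\leq2$ and $e_if_i=0$, which excludes $\CD3$
and $\CD{\rm 1S}$. If some $f_i$ equals $2$, then we are in case~(B) with
$(2,1)$. The other orbit is then in $\CD1$, and $\F_a(\E)$ is an independent
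triple of proper subgroups. Theorem~\ref{inputs}(a) gives~(ii), and
Corollary~\ref{triples} excludes $\CD{2\sim}$.

(v) If $s=3$, then we are in case~(B) with $(1,1,1)$. So every $\bar\Xi_i$ is in
$\CD1$, and the independent subgroups $K_1,K_2,K_3$ have proper projections.

(iv) Each member of $\F_a(\E)$ contains some $\sigma_a(K_i)$, so its order is
divisible by every prime in $\pi(T)$, by Lemma~\ref{arith}. Hence $f\leq2$ by
Corollary~\ref{triples}. It follows that $s=2$, which is a second proof of
Theorem~\ref{two}. In case~(B) we have $f_1=f_2=1$, and (iv) holds. It remains
to exclude case~(A).

In that case $m^{\ell_1}=|M:K_1|=|T|^{k/2}$. Since $|M:K_2|=m^{\ell_2}$ and
$K_2\neq1$, we have $|K_2|=|T|^x$ for some rational $x>0$. Let $\{a,b\}$ be the
support of a strip of $K_1$, and use this strip to identify $T_a$ and $T_b$ with
$T$. Put $A=\sigma_a(K_2)$ and $B=\sigma_b(K_2)$. As $M=K_2K_1$, every pair
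$(t,1)$ can be written as $(yu,zu)$ with $y\in A$, $z\in B$ and $u\in T$. So
$T=AB$, and Theorem~\ref{inputs}(b) applies. It shows that $A$ has a simple
normal subgroup $R$ of index at most $2$, and that $|T:R|$ is
\[
6,\qquad 12,\qquad q^3(q^4-1)/(2,q-1)\qquad\text{or}\qquad q^2(q^2-1).
\]
All projections of $K_2$ are isomorphic to $A$, so the composition factors of
$K_2$ are among those of $A$. Thus $|T|^x=|K_2|=2^w|R|^v$ for some integers
$w,v$. Some odd prime in $\pi(T)$ does not divide $|T:R|$: take, respectively,
$5$, $5$, a prime modulo which $q$ has order $3$, and a prime divisor of
$q^2+1$. Comparing the powers of this prime gives $x=v$. Comparing the powers of
$3$ then gives $|T|_3=|R|_3$. But $3$ divides $|T:R|$ in all four cases. This
contradiction completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{bp98} R. W. Baddeley and C. E. Praeger, On classifying all full
factorisations and multiple-factorisations of the finite almost simple groups,
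\emph{J. Algebra} 204 (1998), 129--187.

\bibitem{bp03} R. W. Baddeley and C. E. Praeger, On primitive overgroups of
quasiprimitive permutation groups, \emph{J. Algebra} 263 (2003), 294--344.

\bibitem{bps04} R. W. Baddeley, C. E. Praeger and C. Schneider, Transitive
simple subgroups of wreath products in product action, \emph{J. Aust. Math.
Soc.} 77 (2004), 55--72.

\bibitem{bps06} R. W. Baddeley, C. E. Praeger and C. Schneider, Innately
transitive subgroups of wreath products in product action, \emph{Trans. Amer.
Math. Soc.} 358 (2006), 1619--1641.

\bibitem{bps08} R. W. Baddeley, C. E. Praeger and C. Schneider, Intransitive
Cartesian decompositions preserved by innately transitive permutation groups,
\emph{Trans. Amer. Math. Soc.} 360 (2008), 743--764; arXiv:math/0405241.

\bibitem{bc} T. C. Burness and E. Covato, On the prime graph of simple groups,
\emph{Bull. Aust. Math. Soc.} 91 (2015), 227--240; arXiv:1407.8128.

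\bibitem{atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{gor} D. Gorenstein, \emph{Finite Simple Groups: An Introduction to
Their Classification}, Plenum, 1982.

\bibitem{glwx} R. M. Guralnick, C. H. Li, L. Wang and B. Xia, Factorizations of
almost simple groups with applications, arXiv:2402.18373.

\bibitem{kov} L. G. Kov\'acs, Wreath decompositions of finite permutation
groups, \emph{Bull. Austral. Math. Soc.} 40 (1989), 255--279.

\bibitem{lps90} M. W. Liebeck, C. E. Praeger and J. Saxl, The maximal
factorizations of the finite simple groups and their automorphism groups,
\emph{Mem. Amer. Math. Soc.} 86 (1990), no.~432.

\bibitem{lps00} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups
of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

\bibitem{ps02} C. E. Praeger and C. Schneider, Factorisations of
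characteristically simple groups, \emph{J. Algebra} 255 (2002), 198--220.

\bibitem{ps18} C. E. Praeger and C. Schneider, Group factorisations, uniform
automorphisms, and permutation groups of simple diagonal type,
arXiv:1611.01103.

\bibitem{book} C. E. Praeger and C. Schneider, \emph{Permutation Groups and
Cartesian Decompositions}, Cambridge University Press, 2018.

\bibitem{scott} L. L. Scott, Representations in characteristic $p$, in
\emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37,
Amer. Math. Soc., 1980, 319--331.

\bibitem{tracey} G. M. Tracey, Generating minimally transitive permutation
groups, arXiv:1506.04256.

\end{thebibliography}

\end{document}
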